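# Rotating vortices near the quadratic profile: a short proof of the García–Hmidi–Soler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hmidi and Soler determined, in several parameter regimes, whether rotating solutions of the planar Euler equations bifurcate from the vortex $(A|x|^2+B)\mathbf 1_{\mathbb D}$. We give a short proof of all five parts of their theorem. Existence reduces to one scalar equation on the circle, whose spectral properties follow from a Wronskian identity. Non-existence follows from two integral identities and unique continuation. The proof also gives larger parameter ranges, including the sharp threshold for $B>0$.

## 1. Introduction

### 1.1 Setting

Let $A>0$. Dividing the vorticity and the angular velocity by $A$, we assume $A=1$ throughout. For general $A$, read $B/A$ and $\Omega/A$ for $B$ and $\Omega$. Write $x=re^{i\theta}$, let $\mathbb D$ be the unit disc and $\mathbb T=\partial\mathbb D$, fix $\alpha\in(0,1)$, and put
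$$\omega_0=(r^2+B)\mathbf 1_{\mathbb D},\qquad \beta=4(1+B),\qquad t=4\Omega-2B,\qquad u_0=r^2-t .$$
Here $t$ is a parameter; time will not appear.

Let $D$ be a bounded $C^1$ domain, and let $\omega\in C^1(\overline D)$ be extended by zero. Set
$$\psi=\frac1{2\pi}\log|\cdot|*\omega,\qquad \Psi=\psi-\frac\Omega2r^2,\qquad u=\omega-B-t\ \text{ on }\overline D .$$
We call $(\Omega,\omega)$ a *solution* if
$$\Psi-\frac{u^2}{16}\ \text{ is constant in }D,\qquad u\ \text{ is constant on }\partial D. \tag{P}$$
Then the relative velocity $\nabla^\perp\Psi$ is tangent to $\partial D$ and orthogonal to $\nabla\omega$ in $D$. So $\omega$ generates an Euler flow that rotates rigidly with angular velocity $\Omega$. Taking the Laplacian in (P) gives
$$\Delta(u^2)=16u+8t\quad\text{in }D. \tag{1}$$
For every $\Omega$, the vortex $\omega_0$ is a solution, with $u=u_0$.

The system studied in [1] consists of a "density equation" and a "boundary equation". After completing the square in the function $\mathcal M$ of [1], that system is exactly (P) with the normalizations
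$$\Psi=\frac{u^2-t^2-1-4B}{16}\ \text{ in }D,\qquad D=\Phi(\mathbb D),\quad \Phi\text{ conformal},\quad \Phi(0)=0,\quad\Phi'(0)=1. \tag{N}$$

An *$m$-fold branch at $\Omega_m$* is a continuous curve $\xi\mapsto(\Omega_\xi,f_\xi,\Phi_\xi)$ in $\mathbb R\times C^{1,\alpha}(\overline{\mathbb D})\times C^{2,\alpha}(\overline{\mathbb D})$, equal to $(\Omega_m,r^2+B,\mathrm{id})$ at $\xi=0$, with the following properties. The map $\Phi_\xi$ is conformal and normalized as in (N). The vorticity $(f_\xi\circ\Phi_\xi^{-1})\mathbf 1_{\Phi_\xi(\mathbb D)}$ rotates with angular velocity $\Omega_\xi$, is even and $2\pi/m$-periodic in $\theta$, and is not radial for $\xi\ne0$. "Radial" means radial about the origin unless another centre is named.

### 1.2 Known results

**Theorem A** (García–Hmidi–Soler [1, Theorem 1.1]).

1. If $B<-1$, then for all large $m$ there is an $m$-fold branch at some $\Omega_m>\frac{1+2B}4$.
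2. If $B>1$ and $1\le m\le\max(B+\frac18,\,2B-\frac92)$, there is an $m$-fold branch at some $\Omega_m\in[0,\frac B2)$. There is no bifurcation with symmetry $m\ge2B+2$.
3. If $B>0$, or $B\le-\frac1{1+\epsilon_0}$ for a certain $\epsilon_0\in(0.0581,1)$, there is a $1$-fold branch at $\Omega_1=0$.
4. If $-\frac12<B<0$ and $\Omega\notin\mathcal S_{\rm sing}$, then (P), (N) has no solution near $\omega_0$ other than $\omega_0$. Here $\mathcal S_{\rm sing}$ is an explicit countable set containing $\frac{1+2B}4$.
5. For the vortices in parts 1–3, the trajectories inside the support, seen in the rotating frame, are concentric periodic orbits around the origin.

As in [1], "no bifurcation" refers to non-radial solutions of (P), (N). For $m=1$, "the origin" in part 5 must be read as the centre of the vortex. Theorem 2(c) below shows that this correction is necessary.

The proof in [1] solves the boundary equation first, which creates the singular set $\mathcal S_{\rm sing}$. It then needs singular integral estimates, an extensive analysis of hypergeometric functions, and second-order asymptotics to separate the eigenvalues from $\mathcal S_{\rm sing}$. Transversality is checked separately in three regimes.

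García, Hmidi and Mateu [2] extended the existence results to monotone profiles of one sign, for large $m$ or for a bounded range of $m\ge3$. They replace hypergeometric functions by Sturm–Liouville theory, but keep the same reduction and its singular set. The general rigidity theorems of [3, 4] concern angular velocities for which $\omega-2\Omega$ has one sign, so they do not give parts 2 and 4. I know of no other proof of Theorem A.

### 1.3 Results

**Theorem 1 (existence).** There is an $m$-fold branch of solutions of (P), with $f_\xi\in C^{2,\alpha}(\overline{\mathbb D})$, in each of these cases:

* (a) $m\ge2$ and $\beta<0$, at some $\Omega_m\in(\frac{1+2B}4,0)$;
* (b) $m\ge2$ and $\beta>m+\sqrt{m^2+8}$, at some $\Omega_m\in(0,\frac B2)$;
* (c) $m=1$ and $\beta\notin[2,4]$, at $\Omega_1=0$.

In the rotating frame, $\overline D$ consists of one stagnation point $p$ and nested convex periodic orbits around it, which share the symmetries of $\omega$. If $m\ge2$, then $p=0$.

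Call a solution *$\varepsilon$-close* if
$$\{r<1-\varepsilon\}\subset D\subset\{r<1+\varepsilon\},\qquad |u-u_0|+|\nabla(u-u_0)|\le\varepsilon\ \text{ on }\overline D .$$
Since $u-u_0=\omega-r^2-B$, this condition does not involve $\Omega$. It holds whenever $(f,\Phi)$ is sufficiently $C^1$-close to $(r^2+B,\mathrm{id})$.

**Theorem 2 (rigidity).** In each case below, the conclusion holds for some $\varepsilon>0$.

* (a) Let $m\ge2$ and $\frac4{m+1}<\beta<m+\sqrt{m^2+8}$. Every $\varepsilon$-close solution that is $2\pi/m$-periodic in $\theta$ is radial, whatever its angular velocity.
* (b) Let $2<\beta<4$ and fix $\Omega\ne\frac{1+2B}4$. The only $\varepsilon$-close solution satisfying (N) is $\omega_0$.
* (c) Let $\beta\notin[2,4]$. Every $\varepsilon$-close solution with $|\Omega|\le\varepsilon$ is radial about some point $p$, and $\Omega p=0$.

**Deduction of Theorem A.** Part 1 is Theorem 1(a).

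In part 2, the existence hypothesis gives $m\le2B$. Hence $m+\sqrt{m^2+8}\le2m+2<\beta$, and Theorem 1(b) or (c) applies. If $m\ge2B+2$, then $8<\beta\le2m$, and Theorem 2(a) applies.

Part 3 follows from Theorem 1(c), since $\beta\notin[2,4]$ means $B\notin[-\frac12,0]$. Part 4 follows from Theorem 2(b). Part 5 is the last assertion of Theorem 1. ∎

**What is new.** The main contribution is the proof. We solve the interior equation first, and no singular set appears. The statements also improve on Theorem A:

* Part 1 holds for every $m$, and part 3 holds for every $B\notin[-\frac12,0]$.
* The gap in part 2 is closed, except in the equality case $\beta=m+\sqrt{m^2+8}$.
* Rigidity holds in $C^1$, without reflection symmetry. Part 4 excludes only one value of $\Omega$.
* For $-1<B<-\frac12$, only finitely many symmetries can bifurcate within (P), as expected in [1].
* By Theorem 2(c), the $1$-fold branch, both here and in [1], consists of stationary vortices that are radial about a point $p\ne0$. Its orbits are therefore circles centred at $p$.

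**Tools and credit.** We use standard Schauder and $L^p$ theory [5], analyticity of solutions of analytic elliptic equations [6], and the following theorem.

**Crandall–Rabinowitz theorem** [7]. *Let $X,Y$ be Banach spaces. Let $F$ be a smooth map from a neighbourhood of $(t_*,0)\in\mathbb R\times X$ to $Y$, with $F(t,0)=0$. Suppose that $F_\eta(t_*,0)$ is Fredholm of index zero with one-dimensional kernel $\mathbb R\eta_*$, and that $F_{t\eta}(t_*,0)\eta_*$ is not in its range. Then $F$ has a continuous curve of zeros $(t_\xi,\ \xi\eta_*+o(\xi))$ through $(t_*,0)$.*

The ansatz (P) is from [1], and the Sturm–Liouville viewpoint appears in [2]. Reducing a free boundary problem to a condition on normal derivatives is standard; see, for example, [8]. The identity in Lemma 5 follows the method of Obata [9] and Weinberger [10]. It was suggested by the fact that (1) belongs to the family of equations studied by Del Pino and Dolbeault [11].

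## 2. The dispersion relation

Let $t\notin[0,1]$, so that $u_0\ne0$ on $\overline{\mathbb D}$. The linearization of (1) is $\Delta\phi=8\phi/u_0$. Its $n$-th Fourier mode is Rayleigh's equation
$$\frac1r(r\phi')'=\Big(\frac{n^2}{r^2}+\frac8{u_0}\Big)\phi,\qquad 0<r\le1. \tag{2}$$
For $n\ge0$, the bounded solutions are the multiples of one solution $r^n(1+O(r^2))$, which depends smoothly on $t$.

For $n=1$, the function $ru_0$ is a solution; it comes from translating the vortex. For $n\ge1$, the quotient $\zeta=\phi/(ru_0)$ therefore satisfies
$$(r^3u_0^2\zeta')'=(n^2-1)\,ru_0^2\,\zeta .$$
Integrating from $0$ shows that if $\zeta$ is positive near $0$, it stays positive and is nondecreasing. So we may normalize the bounded solution $\phi_n$ by $\phi_n(1)=1$, and then
$$0<\phi_n\le\phi_1=\frac{ru_0}{1-t}\qquad(0<r\le1,\ n\ge1). \tag{3}$$
Define
$$\Lambda_n(t)=\phi_n'(1),\qquad d_n(t)=(1-t)\big(n+\Lambda_n(t)\big)-\beta .$$
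In particular, $\Lambda_1=1+\frac2{1-t}$ and $d_1=-2t-4B=-8\Omega$.

**Lemma 3.** In each case of Theorem 1 there is $t_m\notin[0,1]$ such that
$$d_m(t_m)=0,\qquad d_m'(t_m)<0,\qquad d_n(t_m)\ne0\quad(n\ge1,\ n\ne m).$$
Moreover, $1<t_m<-2B$ in case (a), $-2B<t_m<0$ in case (b), and $t_1=-2B$ in case (c).

*Proof.* Suppose that $(r\phi')'=rQ\phi$ and $(r\tilde\phi')'=r\tilde Q\tilde\phi$. Suppose also that both functions behave like positive powers of $r$ at $0$ and equal $1$ at $r=1$. Integrating the derivative of $r(\phi'\tilde\phi-\phi\tilde\phi')$ gives
$$\phi'(1)-\tilde\phi'(1)=\int_0^1(Q-\tilde Q)\,\phi\tilde\phi\,r\,dr. \tag{4}$$
We apply this in three ways.

* Comparing two values of $n$ shows that $\Lambda_n$ is strictly increasing in $n$. So for each $t$, at most one $d_n(t)$ vanishes.
* Comparing $\phi_n$ with $r^n$ gives $\Lambda_n\le n$ for $t>1$. Comparing it with $r^{\sqrt{n^2+8}}$ gives $\Lambda_n\le\sqrt{n^2+8}$ for $t<0$.
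* Comparing two values of $t$, and using (3), gives
$$0<\Lambda_n'(t)=\int_0^1\frac{8\phi_n^2}{u_0^2}\,r\,dr\le\frac2{(1-t)^2}.$$

Note that $d_m'=-(m+\Lambda_m)+(1-t)\Lambda_m'$.

(a) Here $-2B>1$, so $d_m(-2B)<d_1(-2B)=0$. For $t$ slightly above $1$, we have $d_m\ge2m(1-t)-\beta>0$. Hence $d_m$ has a root in $(1,-2B)$. At that root $m+\Lambda_m=\beta/(1-t)>0$, so both terms of $d_m'$ are negative.

(b) Here $-2B<0$, so $d_m(-2B)>d_1(-2B)=0$. For $t$ slightly below $0$, we have $d_m\le(1-t)(m+\sqrt{m^2+8})-\beta<0$. Hence $d_m$ has a root in $(-2B,0)$. There,
$$d_m'\le-(m+\Lambda_1)+\frac2{1-t}=-(m+1).$$

(c) Here $-2B\notin[0,1]$, and $d_1=-2t-4B$. ∎

## 3. Proof of Theorem 1

Let $X$ and $Y$ be the spaces of real, even, $2\pi/m$-periodic functions of mean zero in $C^{2,\alpha}(\mathbb T)$ and $C^{1,\alpha}(\mathbb T)$ respectively. For $\eta\in X$, let $h$ be holomorphic in $\mathbb D$, with $h(0)=0$ and $\operatorname{Re}h=\eta$ on $\mathbb T$. The map $\eta\mapsto h$ is bounded into $C^{2,\alpha}(\overline{\mathbb D})$. For small $\eta$, put
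$$\Phi=ze^{h},\qquad \Phi^*=ze^{-\bar h},\qquad D=\Phi(\mathbb D).$$
Both maps are diffeomorphisms of $\overline{\mathbb D}$ onto their images, and $\Phi$ is conformal and normalized as in (N). On $\mathbb T$ we have $|\Phi|=e^\eta$ and $\Phi^*=1/\overline\Phi$. So the inversion $\iota(x)=1/\bar x$ maps the exterior of $D$ onto $\Phi^*(\mathbb D)\setminus\{0\}$.

For $t$ near $t_m$, we solve for the stream function on each side of $\partial D$ and then match the normal derivatives.

**Inside.** We seek $u=u_0+v\circ\Phi^{-1}$ that solves (1), is constant on $\partial D$, and equals $u_0$ at the origin. In terms of $v\in C^{2,\alpha}(\overline{\mathbb D})$, this reads
$$\Delta\big(2(u_0\circ\Phi)v+v^2\big)=16|\Phi'|^2v,\qquad v+e^{2\eta}\ \text{ constant on }\mathbb T,\qquad v(0)=0. \tag{5}$$
This is a smooth equation in $(t,\eta,v)$, with values in $C^\alpha(\overline{\mathbb D})\times(C^{2,\alpha}(\mathbb T)/\mathbb R)\times\mathbb R$. Write a variation of $v$ as $\phi/u_0$. Up to nonzero constant factors, the $v$-derivative at $\eta=0$, $v=0$ is
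$$\phi\mapsto\big(\Delta\phi-8\phi/u_0,\ \ \phi|_{\mathbb T}\bmod\mathbb R,\ \ \phi(0)\big).$$
Without the compact term $8\phi/u_0$, this map is an isomorphism. So it has index zero.

It is also injective. The Fourier modes of an element of the kernel are bounded solutions of (2). Those with $n\ge1$ vanish at $r=1$, hence identically by (3). The zero mode vanishes at $r=0$, hence identically.

The implicit function theorem gives a smooth map $v(t,\eta)$ with $v(t,0)=0$. By uniqueness, $v$ has the symmetries of $\eta$. Set $\omega=(u+B+t)\mathbf 1_D$ and $\Psi^-=u^2/16$. Then $\Delta\Psi^-=\omega-2\Omega$ in $D$.

**Outside.** Put $\gamma=\frac1{2\pi}\int\omega$ and
$$\Psi^+=\gamma\log r-\frac\Omega2(r^2-1)+g\circ(\Phi^*)^{-1}\circ\iota .$$
Here $g\circ(\Phi^*)^{-1}$ is harmonic in $\Phi^*(\mathbb D)$, and
$$g=\frac\Omega2(e^{2\eta}-1)-\gamma\eta\quad\text{on }\mathbb T,$$
so that $\Psi^+=0$ on $\partial D$. Thus $g$ solves a linear Dirichlet problem on $\mathbb D$. Its $C^\alpha$ coefficients depend smoothly on $\eta$, and the operator is $\Delta$ at $\eta=0$. So $g(t,\eta)\in C^{2,\alpha}(\overline{\mathbb D})$ is smooth in $(t,\eta)$, and $g(t,0)=0$.

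**Matching.** With $\nu$ the outer normal of $D$, define
$$F(t,\eta)=|\Phi'|\,\big(\partial_\nu\Psi^--\partial_\nu\Psi^+\big)\circ\Phi\quad\text{on }\mathbb T .$$
By the chain rule, $F$ is a smooth expression in $t$, $\gamma$, and the values and first derivatives of $h,v,g$. Both $\Psi^-$ and $\Psi^+$ have flux $2\pi\gamma-2\Omega|D|$ through $\partial D$. So $F$ has mean zero and is a smooth map into $Y$.

If $F=0$, then $\Psi^-$ and $\Psi^++\text{const}$ glue to a $C^1$ function with Laplacian $\omega-2\Omega$. This function differs from $\Psi$ by a bounded harmonic function, hence by a constant. So (P) holds.

**Linearization.** At $\eta=0$ we have $\gamma=\gamma_0=\frac{1+2B}4$, and $\gamma_0-\Omega=\frac{1-t}4$. Up to a constant, $\Psi^--\Psi^+$ is then
$$J(r)=\frac{u_0^2}{16}-\gamma_0\log r+\frac\Omega2r^2,\qquad\text{with}\quad J'(1)=0,\quad J''(1)=\frac\beta4 .$$
In particular, $F(t,0)=0$.

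Let dots denote derivatives at $0$ in a direction $\eta\in X$, and put $H=\operatorname{Re}h$. By (5), $u_0\dot v=-2(1-t)\phi$, where
$$\Delta\phi=8\phi/u_0,\qquad \phi-\eta\ \text{ is constant on }\mathbb T,\qquad\phi(0)=0.$$
As above, the zero mode of $\phi$ vanishes. Since $\eta$ has mean zero, it follows that $\phi=\eta$ on $\mathbb T$ and $\dot\gamma=0$. Hence $\dot g=-\frac{1-t}4H$.

The displacement of the boundary contributes $J''(1)\eta$ to $\dot F$. The other two contributions are $\partial_r(u_0\dot v/8)$ and $\partial_r\dot g$. Therefore
$$4F_\eta(t,0)\eta=\beta\eta-(1-t)(\phi_r+H_r)\big|_{\mathbb T}.$$
So $4F_\eta(t,0)$ multiplies the coefficient of $\cos n\theta$ by $-d_n(t)$.

The map $\eta\mapsto H_r|_{\mathbb T}$ is an isomorphism $X\to Y$, by Schauder theory for the Neumann problem. The function $\phi-H$ vanishes on $\mathbb T$ and has Laplacian $8\phi/u_0\in C^{2,\alpha}$. So $\eta\mapsto(\phi-H)_r|_{\mathbb T}$ is compact $X\to Y$, as is the inclusion $X\subset Y$. Thus $F_\eta(t,0)$ is Fredholm of index zero.

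By Lemma 3, at $t=t_m$ its kernel is $\mathbb R\cos m\theta$ and its range is orthogonal to $\cos m\theta$. The transversality condition is $d_m'(t_m)\ne0$. The Crandall–Rabinowitz theorem gives zeros $(t_\xi,\eta_\xi)$ of $F$ with $\eta_\xi=\xi\cos m\theta+o(\xi)$.

This is the required branch, with $f=|\Phi|^2+B+v$. For small $\xi\ne0$ the support $\overline D$ is not radial, because $|\Phi|=e^{\eta_\xi}$ is not constant on $\mathbb T$. The bounds on $\Omega_m=(t_m+2B)/4$ come from Lemma 3.

**Orbits.** For small $\xi$, the domain $D$ is convex and $u$ is $C^2$-close to $u_0$. So $u$ has positive definite Hessian, has no zeros, and is constant on $\partial D$. It therefore has exactly one critical point $p$, and its other level sets are nested convex closed curves around $p$.

On each of these curves, the velocity $\nabla^\perp\Psi=\frac18u\nabla^\perp u$ is tangent and nonzero. So each curve is a periodic orbit. The curves and $p$ inherit the symmetries of $u$, and in particular $p=0$ if $m\ge2$. ∎

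## 4. Proof of Theorem 2

Consider an $\varepsilon$-close solution with $\varepsilon$ small, and let $c=u|_{\partial D}$. Since $u_r\ge2r-\varepsilon$ and $u$ is constant on $\partial D$, each ray meets $\partial D$ once, transversally. So $D=\{r<R(\theta)\}$ with $R\in C^1$. Integrating $u_r$ along rays gives
$$u\le c-\tfrac23(R^2-r^2). \tag{6}$$
On $\partial D$ we have, uniformly in $t$,
$$c=1-t+O(\varepsilon),\qquad 8R\omega/u_r=\beta+O(\varepsilon). \tag{7}$$

Next, $\int\omega\nabla\psi=0$, because the kernel $\nabla\log|\cdot|$ is odd. Also $\int\omega\nabla\Psi=0$, because in $D$ the integrand is the gradient of a polynomial in $u$, and $u$ is constant on $\partial D$. Subtracting,
$$\Omega\int x\,\omega\,dx=0. \tag{8}$$

There are three cases:

* **(I)** $u\ge0$ in $D$. Then $c>0$ by (6).
* **(II)** $c<0$. Then $u<0$ in $D$ by (6).
* **(III)** $c\ge0$ and $u<0$ somewhere. This is the case of a critical layer.

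### 4.1 No critical layer

**Lemma 4.** Let the solution be $2\pi/m$-periodic in $\theta$, with $m\ge1$ and $c\ne0$. Let $k\ge1$, $a>0$ and $\hat u=ar^2+b(\theta)$. Suppose that for $0<r\le R(\theta)$,
$$\hat u\ne0,\qquad u\le\hat u,\qquad u\hat u\ge0,\qquad \frac{m^2-k^2}{r^2}+\frac{8-4a(k+1)}{\hat u}\ge0. \tag{9}$$
If
$$K:=m+k+\frac{2aR^2}{\hat u}-\frac{8R\omega}{c\,u_r}>0\quad\text{on }\partial D,$$
then the solution is radial. If $m=1$ and $\int x\,\omega=0$, then $K>-\frac12$ suffices.

*Proof.* Let $w=\partial_\theta\psi=\partial_\theta\Psi$. This function is continuous and lies in $H^1_{\rm loc}$. It is $O(r)$ at the origin, and at infinity $w=O(r^{-1})$ and $\nabla w=O(r^{-2})$. For a test function $\varphi$,
$$\int\nabla w\cdot\nabla\varphi=\int_D\omega\,\varphi_\theta=-\int_Du_\theta\,\varphi-\int_0^{2\pi}RR'\,(\omega\varphi)\big|_{r=R}\,d\theta .$$
Since $\Psi$ is constant on $\partial D$, we have $w=-R'\Psi_r=-R'cu_r/8$ there. In $D$ we have $w=uu_\theta/8$, so by (9),
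$$u_\theta w-\frac{8w^2}{\hat u}=\frac{u_\theta^2}8\cdot\frac{u(\hat u-u)}{\hat u}\ge0 .$$
On circles centred at the origin, $w$ has mean zero, so Wirtinger's inequality gives $\int w_\theta^2\,d\theta\ge m^2\int w^2\,d\theta$. Taking $\varphi=w$, by approximation, we obtain
$$0\ge\int_0^{2\pi}\left[\int_0^\infty\Big(w_r^2+\frac{m^2w^2}{r^2}\Big)r\,dr+\int_0^R\frac{8w^2}{\hat u}\,r\,dr-\frac{8R\omega}{cu_r}\,w(R)^2\right]d\theta. \tag{10}$$

We estimate the bracket on each ray. Since $(w_r^2+m^2w^2/r^2)\,r\ge-m(w^2)_r$, the region $r>R$ contributes at least $m\,w(R)^2$. For $r<R$, put $\chi=r^k\hat u$. Then
$$\frac{(r\chi_r)_r}{r\chi}=\frac{k^2}{r^2}+\frac{4a(k+1)}{\hat u},$$
and integration by parts gives
$$\int_0^Rw_r^2\,r\,dr=\int_0^R\left[\chi^2\big(\partial_r(w/\chi)\big)^2-\Big(\frac{k^2}{r^2}+\frac{4a(k+1)}{\hat u}\Big)w^2\right]r\,dr+\Big(k+\frac{2aR^2}{\hat u(R)}\Big)w(R)^2 .$$
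By (9), the bracket in (10) is therefore at least
$$\int_0^R\chi^2\big(\partial_r(w/\chi)\big)^2r\,dr+K\,w(R)^2 .$$
Hence $w=0$ on $\overline D$. So $R'=0$ and $u^2$ is radial, and by continuity $u$ is radial.

Now let $m=1$ and $\int x\,\omega=0$. Then $\psi$ has no first Fourier mode for $r>1+\varepsilon$, so there Wirtinger's inequality holds with $2$ in place of $m$. The region $r>R$ now contributes at least
$$\int_R^{1+\varepsilon}w_r^2\,r\,dr+2\,w(1+\varepsilon)^2\ \ge\ \frac{w(R)^2}{\frac12+\log\frac{1+\varepsilon}R}\ \ge\ \frac32\,w(R)^2,$$
by the Cauchy–Schwarz inequality. So $K$ may be replaced by $K+\frac12$. ∎

### 4.2 A critical layer

**Lemma 5.** In case (III), $D$ is a disc with some centre $p$, and $u=|x-p|^2-t$.

*Proof.* By (1), $u^2\in C^2(D)$, and $u$ is real analytic where $u\ne0$.

*Step 1: inside the layer.* Let $E$ be a component of $\{u<0\}$. Then $u=0$ on $\partial E$. In $E$, put $M=\nabla^2u-2I$ and $q=\operatorname{tr}M$. Equation (1) becomes
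$$uq+|\nabla u|^2=4u+4t. \tag{11}$$
Its gradient and its Laplacian give
$$u\nabla q=-(qI+2M)\nabla u,\qquad u\Delta q+4\nabla u\cdot\nabla q=-(q^2+2|M|^2+8q). \tag{12}$$
Put
$$G=\tfrac83u^3+2tu^2,\qquad Z=u^2\Big[(x\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2x\Big]-Gx .$$
The Pohozaev identity for $\Delta(u^2/2)=8u+4t$ is $\operatorname{div}Z=-2G$. By (11), $\operatorname{div}(u^3\nabla u)=6G-2u^3q$. Together with (12), these show that the field $V=u^4\nabla q-4u^3\nabla u-12Z$ satisfies
$$\operatorname{div}V=|u|^3\big(q^2+2|M|^2\big),\qquad |V|\le C\big(|u|^3|M|+u^2\big).$$

Let $\sigma$ be a cutoff on $E$, equal to $0$ where $|u|\le\delta$ and to $1$ where $|u|\ge2\delta$, with $0\le\sigma\le1$ and $|\nabla\sigma|\le C/\delta$. It has compact support in $E$. Testing with $\sigma^2$ and using Young's inequality,
$$2\int_E\sigma^2|u|^3|M|^2\le C\int_{E\cap\{|u|\le2\delta\}}\big(\sigma u^2|M|+\delta\big)\le\int_E\sigma^2|u|^3|M|^2+C'\delta .$$
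Letting $\delta\to0$ gives $M=0$. By (11), $u=|x-p|^2-t$ in $E$ for some $p$. Hence $t>0$ and $E=\{|x-p|<\sqrt t\}$.

If $c=0$, then $E=D$ by (6), and we are done. Otherwise $\overline E\subset D$.

*Step 2: crossing the layer.* We now use only (1), so we may translate and assume $p=0$. The $C^2$ function $W=u^2-u_0^2$ vanishes on $\overline E$ and satisfies $\Delta W=16(u-u_0)$. Put $r=\sqrt t\,e^s$ and $L=\partial_s^2+\partial_\theta^2$. Since $u\in C^1$, the function $u+u_0$ is bounded below by a positive multiple of $s$ for small $s>0$. So $|LW|\le C_0|W|/s$ there.

For $\tau>0$ and every $C^2$ function $\varphi$ that vanishes outside $0\le s\le\ell$, we have the Carleman estimate
$$\|e^{-\tau s}\varphi/s\|_{L^2}\le2\ell\,\|e^{-\tau s}L\varphi\|_{L^2}. \tag{13}$$
To prove it, let $y$ be the $n$-th Fourier mode of $e^{-\tau s}\varphi$, and let $z=y'+(\tau+n)y$. The $n$-th mode of $e^{-\tau s}L\varphi$ is $z'+(\tau-n)z$. Both $y$ and $z$ vanish at $0$ and $\ell$, so the cross terms in $\|z\|^2$ and $\|z'+(\tau-n)z\|^2$ integrate to zero. With the inequalities of Hardy and Poincaré, this gives
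$$\|y/s\|\le2\|y'\|\le2\|z\|\le2\ell\|z'\|\le2\ell\|z'+(\tau-n)z\| .$$
Summing the squares over $n$ proves (13).

Take $\ell$ small, with $4\ell C_0\le1$. Apply (13) to $W$ times a cutoff that equals $1$ for $s\le\ell/2$ and vanishes near $s=\ell$. After absorbing, we get
$$\|e^{-\tau s}W/s\|_{L^2(0<s<\ell/2)}\le Ce^{-\tau\ell/2}.$$
Letting $\tau\to\infty$ gives $u=u_0$ for $0<s<\ell/2$.

Finally, $D\setminus\overline E$ is connected. In this set, the interior of $\{u=u_0\}$ is nonempty. It is also relatively closed, because at a limit point $u=u_0>0$, so $u$ is analytic nearby. Thus $u=u_0$ in $D$. Since $u$ is constant on $\partial D$, the domain $D$ is a disc. ∎

### 4.3 Conclusion

**Case (I) in parts (a) and (b).** Take $m=1$ in part (b). In both parts, $\beta<m+\sqrt{m^2+8}$. Choose
$$a=1,\qquad \hat u=u_0+\varepsilon,\qquad k=\sqrt{m^2+8}-2\ge1 .$$
Since $u(0)\ge0$, we have $t\le\varepsilon$, so $\hat u\ge r^2$. The last expression in (9) equals $4(k-1)(r^{-2}-\hat u^{-1})\ge0$. By (7), uniformly in $t\le\varepsilon$,
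$$K=m+k-\frac{\beta-2}{1-t}+O(\varepsilon)\ \ge\ m+k-\max(\beta-2,0)-O(\varepsilon)>0 .$$
By Lemma 4, the solution is radial.

**Part (a).** In case (III), Lemma 5 applies, and $p=0$ by symmetry. In case (II), choose
$$k=m,\qquad a=\frac2{m+1}\le\frac23,\qquad \hat u=c-a(R^2-r^2).$$
Then (9) holds by (6), its last expression being zero. Since $\beta>2a$,
$$K=2m+\frac{\beta-2a+O(\varepsilon)}{|c|}>0 .$$
So the solution is radial in all three cases, with $\varepsilon$ independent of $\Omega$.

**Part (b).** Here $t\ne1$ is fixed. For small $\varepsilon$, case (I) forces $t\le0$, and case (II) forces $t>1$. In case (II), choose $m=k=a=1$ and $\hat u=u_0+\varepsilon<0$. Then (9) holds, and
$$K=2+\frac{\beta-2}{t-1}+O(\varepsilon)>0 .$$

So in cases (I) and (II) the solution is radial. By (N), $D=\mathbb D$, and hence $\psi=0$ on $\mathbb T$. By (N) again, the radial function $W=u^2-u_0^2$ vanishes on $\mathbb T$. It satisfies $\Delta W=16(u-u_0)$.

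*Case (I).* Here $u,u_0\ge0$, so $W\Delta W\ge0$. Integrating by parts gives $W=0$, so $u=u_0$.

*Case (II).* Let $\phi_0$ be the bounded solution of (2) with $n=0$ and $\phi_0(0)=1$. Since $\Delta W=16W/(u+u_0)$, continuous dependence for the radial initial value problem gives
$$0=W(1)=W(0)\big(\phi_0(1)+O(\varepsilon)\big).$$
If $\phi_0(1)\ne0$, then $W(0)=0$. So $W\equiv0$ and $u=u_0$.

Suppose instead that $\phi_0(1)=0$. Substituting a power series in (2) gives
$$\phi_0=\Big(1-\frac{r^2}t\Big)\sum_{j\ge0}b_j\Big(\frac{r^2}t\Big)^j,\qquad b_j=\prod_{i=1}^j\Big(1-\frac2{i^2}\Big).$$
Since $-1\le b_j<0$ for $j\ge1$, the sum is strictly decreasing in $r$. So $\phi_0>0$ in $\mathbb D$. Green's formula gives
$$0=\int_{\mathbb D}\phi_0\Big(\Delta W-\frac{8W}{u_0}\Big)=8\int_{\mathbb D}\phi_0\,\frac{(u-u_0)^2}{|u_0|},$$
and again $u=u_0$.

*Case (III).* By Lemma 5, $\omega=|x-p|^2+B$ on a disc with centre $p$ and radius $\rho=1+O(\varepsilon)$. For this disc, the conditions on $\Phi$ in (N) read $\rho-|p|^2/\rho=1$. So it suffices to show that $p=0$ or $\rho=1$.

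Since $\int\omega=\frac\pi2(1+2B)+O(\varepsilon)\ne0$, identity (8) gives $p=0$ unless $\Omega=0$. If $\Omega=0$, evaluating (N) at $x=p$ gives
$$\int_0^\rho(s^2+B)\,s\log s\,ds=-\frac{1+4B}{16}=\int_0^1(s^2+B)\,s\log s\,ds .$$
Since $s^2+B>0$ near $s=1$, this forces $\rho=1$.

**Part (c).** Here $\int\omega$ is bounded away from zero and $\int x\,\omega=O(\varepsilon)$. If $\Omega\ne0$, then $\int x\,\omega=0$ by (8). If $\Omega=0$, then (P) is translation invariant. In that case a translation by $O(\varepsilon)$ achieves $\int x\,\omega=0$, at the cost of multiplying $\varepsilon$ by a constant.

Since $t$ is close to $-2B\notin[0,1]$, condition (9) holds with $m=k=a=1$ and $\hat u=u_0+\varepsilon$. By (7),
$$K=2+\frac{2-\beta}{1-t}+O(\varepsilon)=\frac{-8\Omega}{1-t}+O(\varepsilon)>-\frac12 .$$
The last assertion of Lemma 4 finishes the proof. ∎

## 5. Two complements

The later sections of [1] contain two refinements that are not part of Theorem A. Both follow quickly from the formulas above.

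**Large $m$.** Let $\beta=-2\kappa<0$ and $t=t_m$. From $(t-1)(m+\Lambda_m)=2\kappa$ and $\Lambda_m\le m$, we get $t-1\ge\kappa/m$. The function $y=\phi_m/r^m$ solves $(r^{2m+1}y')'=8r^{2m+1}y/u_0$. So $0\le-y'\le4y(0)r/(m|u_0|)$, and hence $y=1+O(m^{-1}\log m)$ uniformly. By (4),
$$\Lambda_m-m=8\int_0^1\frac{y\,r^{2m+1}}{u_0}\,dr=O(1),$$
so $m(t-1)\to\kappa$. The substitution $r^2=1-\kappa s/m$ and dominated convergence now give $\Lambda_m-m\to-4\int_0^\infty\frac{e^{-\kappa s}}{1+s}\,ds$. Therefore
$$\Omega_m=\frac{1+2B}4+\frac\kappa{4m}+\frac\kappa{2m^2}\int_0^\infty\frac{e^{-\kappa s}}{1+s}\,ds+o(m^{-2}).$$
After one integration by parts, this is the expansion in [1].

**The period.** By the coarea formula, the orbit $\{u=\lambda\}$ has period $\frac8{|\lambda|}\frac{d}{d\lambda}|\{u<\lambda\}|$, which is smooth in $D\setminus\{p\}$. In Morse coordinates at $p$, the derivative of the area is $\pi$ times the circular mean of a smooth Jacobian. So the period extends smoothly to $p$. Near $\partial D$, it is the return time of a nonvanishing $C^{1,\alpha}$ vector field. Hence the period belongs to $C^{1,\alpha}(\overline D)$ for every $m$. The same argument applies to the field $\nabla^\perp(\Psi\circ\Phi)$ on $\overline{\mathbb D}$, for which [1] states this regularity when $m\ge4$.
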